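\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\eps}{\epsilon}
\newcommand{\dl}{\partial_\lhd}
\newcommand{\dr}{\partial_\rhd}

\title{Quantum D-modules and elliptic braid groups, by cyclic rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jordan's theorem that a quantum $D$-module $M$ over a ribbon Hopf algebra yields an action of the elliptic braid group on $(V^{\ot n}\ot M)^{\inv}$. The functions on the quantum group supply a single operator, which rotates the copies of $V$. The ribbon element supplies $n$ commuting twists, and the rotation permutes them cyclically. The proof uses no reflection equation algebra, cocycle twist or tangle diagram, and it produces exactly Jordan's operators.
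\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a ribbon Hopf algebra, $V$ a finite dimensional $U$-module, and $D_U$ the algebra of quantum differential operators. In \cite{J}, Jordan proved that the elliptic braid group $B_n^{Ell}$ acts on $(V^{\ot n}\ot M)^{\inv}$ for every $D_U$-module $M$. This quantizes constructions of Arakawa and Suzuki \cite{AS} and of Calaque, Enriquez and Etingof \cite{CEE}, and it gives modules over the double affine Hecke algebra.

Jordan's proof passes through the reflection equation algebra $A$, a cocycle twist of the algebra $F$ of matrix coefficients, and through the twisted smash product of Varagnolo and Vasserot \cite{VV}. The generator $X_1$ is the canonical matrix over $A$. It is inverted by the braided antipode, and the reflection equation and the cross relation $X_1Y_2=Y_2X_1T_1^2$ are checked on tangle diagrams. Brochier and Jordan \cite{BJ} recast the argument in terms of their elliptic double, which is built from two copies of $A$, and they quote \cite{J} for the cross relation in $D_U$. A third derivation, outlined in \cite[\S1.2]{JV}, rests on the computation of factorization homology in \cite{BBJ1,BBJ2}.

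Our aim is to show that none of this machinery is needed if one constructs $\pi=X_1T_1\cdots T_{n-1}$ instead of $X_1$. Braid $M$ to the left of the copies of $V$. Then $\pi$ applies an ordinary, untwisted matrix of functions to the last copy of $V$, and moves that copy to the front. Let $\theta_k$ be the action of the ribbon element on $M\ot V^{\ot k}$. The two facts
\[
\pi\theta_k=\theta_{k+1}\pi,\qquad\qquad \theta_n=\theta_0\ \text{ on invariants}
\]
give every relation between the $X$'s and the $Y$'s. The commutativity of the $X$'s reduces to the $U$-linearity of the braiding of $V\ot V$.

The following picture motivates the proof but is not used in it. Cut the torus into an annulus, and separate the $n$ points by parallel circles. Then $\theta_k$ is the Dehn twist along the $k$th circle, the two boundary circles are glued, and $\pi$ carries the last point across the cut.

Section 2 recalls the group and the Heisenberg double. Section 3 states the theorem, and Section 4 proves it. Section 5, which the proof does not use, checks that our operators are those of \cite{J}.

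\subsection{Acknowledgments}
The theorem and the operators $T_i$, $Y_i$ are Jordan's, and Proposition \ref{period} is essentially his computation of $\tilde Y$. The generator $\pi$ and Lemma \ref{group} are standard in Cherednik's theory \cite{Che}. Writing the $Y_i$ through the ribbon element is familiar from \cite{OR}. A twisted cyclic permutation plays the part of $\pi$ in the quantum KZ equations \cite{FR}, and Lemma \ref{K}(d) is the $RTT$ relation of \cite{FRT}. For the basic module in type $A$, the periodic tableaux of Jordan and Vazirani \cite{JV} display the same cyclic symmetry, with the action taken from \cite{J}. The cut torus appears in \cite{GJV}, where quantum $D$-modules are viewed as traces of Harish-Chandra bimodules. What we add is the direct construction of $\pi$ for arbitrary $U$ and $M$, and the proof that results from it.

\section{Preliminaries}

\subsection{The elliptic braid group}
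We use the same presentation of the braid group of the torus as \cite{J}, which goes back to \cite{Bir,Sc}.

\begin{defn}
The group $B_n^{Ell}$ has generators $T_1,\dots,T_{n-1}$, $X_1,\dots,X_n$, $Y_1,\dots,Y_n$. The $T_i$ satisfy the braid relations. For both $Z=X$ and $Z=Y$,
\begin{equation}\label{aff}
Z_iZ_j=Z_jZ_i,\qquad T_iZ_iT_i=Z_{i+1},\qquad T_iZ_j=Z_jT_i\quad(j\ne i,i+1).
\end{equation}
Finally, with $\tilde Y=Y_1\cdots Y_n$,
\begin{equation}\label{cross}
X_1Y_2=Y_2X_1T_1^2,\qquad \tilde YX_i=X_i\tilde Y.
\end{equation}
\end{defn}

The last family in \eqref{aff} is left implicit in \cite{J}; we verify it too. Relations involving a nonexistent generator are omitted. We include a proof of the following standard change of generators.

\begin{lemma}\label{group}
Let $T_i,Y_j,\pi$ be elements of a group. Suppose that the $T_i$ satisfy the braid relations, that \eqref{aff} holds for $Z=Y$, and that
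\begin{gather}
\pi T_i=T_{i+1}\pi\quad(1\le i\le n-2),\qquad \pi^2T_{n-1}=T_1\pi^2,\label{piT}\\
\pi Y_j=Y_{j+1}\pi\quad(j\in\mathbb Z/n).\label{piY}
\end{gather}
Then the $T_i$, the $Y_j$ and $X_j:=T_{j-1}\cdots T_1\,\pi\,T_{n-1}^{-1}\cdots T_j^{-1}$ satisfy the relations of $B_n^{Ell}$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Clearly $T_jX_jT_j=X_{j+1}$. For $a\le i<b$, conjugation by $T_a\cdots T_b$ sends $T_i$ to $T_{i+1}$, and conjugation by $T_b\cdots T_a$ sends $T_{i+1}$ to $T_i$. So if $j\neq i,i+1$, conjugation by $X_j$ raises the index of $T_i$ once, through $\pi$, and lowers it once. Thus $X_j$ commutes with $T_i$.

Put $E=T_2\cdots T_{n-1}$ and $E'=T_1\cdots T_{n-2}$. Then $X_1T_1=\pi E^{-1}$ and $E\pi=\pi E'$, so
\[
X_1X_2=(X_1T_1)^2=\pi^2(EE')^{-1}.
\]
The braid relations give $EE'T_{n-1}=T_1EE'$. By \eqref{piT}, $X_1X_2$ therefore commutes with $T_1$, and $X_2X_1=T_1(X_1X_2)T_1^{-1}=X_1X_2$. For $j\geq2$, $X_j$ is a word in $X_2,T_2,\dots,T_{j-1}$, so it commutes with $X_1$. It then commutes with $X_i$ for $i<j$, which is a word in $X_1,T_1,\dots,T_{i-1}$.

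Since $E$ commutes with $Y_1$, \eqref{piY} gives $X_1T_1Y_1=Y_2X_1T_1$. Multiplying on the right by $T_1$ gives the first relation in \eqref{cross}. Lastly, $\tilde Y$ commutes with $\pi$ by \eqref{piY}, and with $T_i$ because $T_iY_iY_{i+1}=Y_{i+1}Y_iT_i$. So it commutes with each $X_j$.
\end{proof}

\subsection{Ribbon Hopf algebras}
The facts recalled here are in \cite[Chapters VIII, XIV]{Ka}. We write $\Delta(x)=x_1\ot x_2$ and $R=\sum r^+\ot r^-$. The braiding $\sigma$ is $R$ followed by the flip. The antipode $S$ is bijective, and $(S\ot S)R=R$. The ribbon element $\nu$ is central and invertible, with
\begin{equation}\label{ribbon}
S(\nu)=\nu,\qquad \Delta(\nu)^{-1}(\nu\ot\nu)=R_{21}R.
\end{equation}
Drinfeld's element $u=\sum S(r^-)r^+$ is invertible, and $S^2(x)=uxu^{-1}$. So $\gamma:=S(u)$ is invertible and satisfies
\begin{equation}\label{gamma}
x\gamma=\gamma S^2(x)\qquad(x\in U).
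\end{equation}
In particular, $\gamma\ot\gamma$ commutes with $R$.

\subsection{The Heisenberg double}
Give $U^*$ the product $(\phi\psi)(h)=\phi(h_1)\psi(h_2)$, and let $F\subset U^*$ be the subalgebra of matrix coefficients of finite dimensional modules. The Heisenberg double $F\rtimes U^{\mathrm{cop}}$ acts on $U^*$. Here $F$ acts by multiplication, and $x\in U$ acts by the translation
\[
(\dl(x)\phi)(h)=\phi(S(x)h).
\]
This action is faithful. Indeed, if $\sum_i f^i\dl(x^i)$ acts by zero, then $\sum_i f^i(h_1)S(x^i)h_2=0$ for all $h$. Hence $\sum_i f^i(h)S(x^i)=\sum_i f^i(h_1)S(x^i)h_2S(h_3)=0$, and so $\sum_i f^i\ot x^i=0$.

We take $D_U$ to be this algebra. In \cite[\S\S2.5--2.6]{J} it is introduced in a twisted presentation and then identified with the Heisenberg double, and the adjoint action is defined through that identification. So the modules and the invariants below are those of \cite{J}.

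By faithfulness, an identity in $\End(V)\ot D_U$ can be tested on $U^*\ot V=\Hom(U,V)$. It then holds on $M\ot V$ for every $D_U$-module $M$. In such identities, an element of $U$ written by itself acts on $V$.

\subsection{The right and adjoint actions}\label{actions}
Let $\ad(h)y=h_1yS(h_2)$, and let $U'$ be the set of $y\in U$ with $\ad(U)y$ finite dimensional. This is a subalgebra containing $\nu$, and $\Delta(U')\subset U\ot U'$ \cite[Theorem 1(a)]{KLNY}. For $y\in U'$, put
\[
(\dr(y)\phi)(h)=\phi(hy).
\]
Write $\ad(h)y=\sum_i f^i(h)y^i$ with $f^i\in F$. Since $hy=(\ad(h_1)y)h_2$, we have $\dr(y)=\sum_if^i\dl(S^{-1}y^i)$, which lies in $D_U$. From the formulas for the two translations, $\dr$ is a homomorphism, its image commutes with that of $\dl$, and
\begin{equation}\label{central}
\dr(\nu)=\dl(\nu).
\end{equation}

We always regard a $D_U$-module $M$ as a $U$-module through $\dl$. Let $P$ be a tensor product of $M$ and some copies of $V$, in any order. Then $P$ is a $U$-module, and $U'$ acts on it by
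\[
\rho(y)=y_1|_P\;\dr(y_2).
\]
Put $P^{\inv}=\{w\in P: \rho(y)w=\eps(y)w\text{ for all }y\in U'\}$. On $V^{\ot n}\ot M$ we have $\rho(y)=y_1\ot\dl(y_2)\dr(y_3)$, which is the adjoint action of \cite[\S4]{J}. A $U$-linear map commuting with $\dr$ intertwines $\rho$. This applies to every map built from braidings and from the action of $\nu$.

\section{Statement of Results}

\begin{thm}[Jordan]\label{main}
Let $U$ be a ribbon Hopf algebra, $V$ a finite dimensional $U$-module, and $n\geq1$. For every $D_U$-module $M$, the group $B_n^{Ell}$ acts on
\[
W=(V^{\ot n}\ot M)^{\inv},
\]
and $M\mapsto W$ is a functor from $D_U$-modules to representations of $B_n^{Ell}$.
\end{thm}

We do not need the standing assumption of \cite{J} that $U$ has enough finite dimensional modules. Two further statements of \cite{J} can be read off from the construction.

\begin{corollary}\label{cor}
The element $\tilde Y$ acts on $W$ by $\nu^{\ot n}\ot\id_M$. If $(\sigma_{V,V}-q^{-1}t)(\sigma_{V,V}+q^{-1}t^{-1})=0$, then each $T_i$ satisfies the same equation, so $W$ is a module over the double affine Hecke algebra.
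\end{corollary}

\section{The Construction}\label{construction}

Functions enter the proof through one matrix. Let $L\in\End(V)\ot F$ be the function $h\mapsto h|_V$, and put $K=\gamma L\in\End(V)\ot D_U$. On $\Hom(U,V)$ it acts by
\[
(K\phi)(h)=\gamma h_1\,\phi(h_2).
\]
A superscript $(k)$ means that an operator uses the $k$th copy of $V$.

\begin{lemma}\label{K}
Let $x\in U$ and $y\in U'$.
\begin{enumerate}
\item[(a)] $K$ is invertible in $\End(V)\ot D_U$, and commutes with $\nu|_V$.
\item[(b)] $K\,\dl(x)=\dl(x_1)\,x_2\,K$.
\item[(c)] $K\,y_1\,\dr(y_2)=\dr(y)\,K$.
\item[(d)] $K^{(1)}K^{(2)}\in\End(V\ot V)\ot D_U$ commutes with $\sigma_{V,V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inverse of $L$ is the function $h\mapsto S(h)|_V$, whose entries lie in $F$. The second claim holds because $\nu$ is central.

(b) Applied to $\phi$ and evaluated at $h$, the right side is $x_3\gamma S(x_2)h_1\,\phi(S(x_1)h_2)$. By \eqref{gamma}, $x_3\gamma S(x_2)=\gamma S(x_2S(x_3))$. So we get $\gamma h_1\phi(S(x)h_2)$, which is the left side.

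(c) Both sides give $\gamma h_1y_1\,\phi(h_2y_2)$.

(d) We have $(K^{(1)}K^{(2)}\phi)(h)=(\gamma\ot\gamma)\Delta(h_1)\phi(h_2)$. Both $\gamma\ot\gamma$ and $\Delta(h_1)$ commute with $\sigma_{V,V}$.
\end{proof}

Put $M_k=M\ot V^{\ot k}$ and $P=M_n$. Let $\beta:V^{\ot n}\ot M\to P$ be the positive half twist on $n+1$ strands, which reverses the order of the factors. It is a product of braidings, so it identifies $W$ with $P^{\inv}$. We work on $P$ from now on.

For $x\in U$ and $0\le k\le n$, let $x^{[k]}$ be the action of $x$ on the factor $M_k$ of $P$. Let $c$ move the last copy of $V$ in front of the other copies:
\[
c(m\ot v_1\ot\cdots\ot v_n)=m\ot v_n\ot v_1\ot\cdots\ot v_{n-1}.
\]
Let $T_i$ be $\sigma_{V,V}$ on copies $i$ and $i+1$, and define
\[
\theta_k=\nu^{[k]},\qquad Y_k=\theta_k^{-1}\theta_{k-1}\nu^{(k)},\qquad \pi=c\,K^{(n)}.
\]
All these operators are invertible. By Subsection \ref{actions}, the $T_i$, $\theta_k$ and $\nu^{(k)}$ commute with $\rho$.

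The $T_i$ satisfy the braid relations, and \eqref{aff} holds for $Z=Y$, for the usual reasons. Since $\nu$ is central, the $\theta_k$ and $\nu^{(j)}$ all commute, and $T_i$ commutes with $\theta_k$ for $k\neq i$. By \eqref{ribbon}, $Y_k=\sigma_{V,M_{k-1}}\sigma_{M_{k-1},V}$, so the hexagon identities give $Y_{k+1}=T_kY_kT_k$.

It remains to see how $\pi$ interacts with these operators.

\begin{prop}\label{rotation}
The operator $\pi$ commutes with $\rho$, satisfies \eqref{piT}, and satisfies
\[
\pi\theta_k=\theta_{k+1}\pi\quad(0\le k<n),\qquad \pi\nu^{(k)}=\nu^{(k+1)}\pi\quad(k\in\mathbb Z/n).
\]
\end{prop}

\begin{proof}
By Lemma \ref{K}(b), moving $K^{(n)}$ to the right past $\dl(x)$ replaces the action of $x$ on $M$ by its action on $M$ tensored with the last copy of $V$. The permutation $c$ then places that copy next to $M$. Hence
\begin{equation}\label{shift}
\pi\,x^{[k]}=x^{[k+1]}\,\pi\qquad(x\in U,\ 0\le k<n).
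\end{equation}
Taking $x=\nu$ gives the relation for $\theta_k$. For $y\in U'$, \eqref{shift} and Lemma \ref{K}(c) give
\[
\pi\rho(y)=\pi\,y_1^{[n-1]}\,y_2^{(n)}\dr(y_3)=y_1^{[n]}\,\pi\,y_2^{(n)}\dr(y_3)=y_1^{[n]}\dr(y_2)\,\pi=\rho(y)\pi .
\]
The operator $K^{(n)}$ commutes with every $\nu^{(k)}$ and with $T_1,\dots,T_{n-2}$, and $c$ raises their indices by one. Finally, $\pi^2=c^2K^{(n-1)}K^{(n)}$ and $c^2T_{n-1}=T_1c^2$. So $\pi^2T_{n-1}=T_1\pi^2$ by Lemma \ref{K}(d).
\end{proof}

\begin{prop}\label{period}
On $P^{\inv}$ we have $\theta_n=\theta_0$.
\end{prop}

\begin{proof}
For $y\in U'$, the antipode axiom gives $\dr(y)=S(y_1)^{[n]}\rho(y_2)$, where $y_2\in U'$. So $\dr(y)$ acts on $P^{\inv}$ as $S(y)^{[n]}$. Take $y=\nu$, and use \eqref{ribbon} and \eqref{central}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
All our operators commute with $\rho$, so they restrict to automorphisms of $P^{\inv}$. There, by Proposition \ref{period}, the index of $\theta_k$ may be read modulo $n$. By Proposition \ref{rotation}, conjugation by $\pi$ raises every index in $Y_k=\theta_k^{-1}\theta_{k-1}\nu^{(k)}$ by one. This is \eqref{piY}, and Lemma \ref{group} gives the action.

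The operators $\beta$, $\rho(y)$, $T_i$, $Y_k$, $\pi$ are matrices over $D_U$ that do not depend on $M$. So every map of $D_U$-modules induces a map of representations.

The product $\tilde Y$ telescopes to $\theta_n^{-1}\theta_0\,\nu^{(1)}\cdots\nu^{(n)}$, which equals $\nu^{(1)}\cdots\nu^{(n)}$ on $P^{\inv}$. The statement about $T_i$ is immediate from its definition.
\end{proof}

\begin{rem}
For some modules, such as $M=F$, the action $\dr$ extends to all of $U$, still commuting with $\dl$ and satisfying Lemma \ref{K}(c). The same proof then applies to the invariants under all of $U$.
\end{rem}

\section{Comparison with Jordan's operators}

In \cite[\S4]{J} the copies of $V$ in $V^{\ot n}\ot M$ are numbered from the right. The operator $T_i^J$ braids copies $i+1$ and $i$, and $Y_1^J=\sigma_{M,V}\sigma_{V,M}$. The operator $X_1^J$ is the matrix $L$ on the factor $V\ot M$, with its entries regarded as elements of the reflection equation algebra. Under the identification with the Heisenberg double \cite[1.4.1--1.4.3]{VV}, such an element $f$ becomes $\sum(\ad(r^+)f)\,\dl(r^-)$, where $(\ad(x)f)(h)=f(S(x_1)hx_2)$. Thus
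\[
X_1^J=\sum S(r^+_1)\,L\,r^+_2\,\dl(r^-).
\]

\begin{prop}
Conjugation by $\beta$ takes $T_i^J$, $Y_1^J$, $X_1^J$ to $T_i$, $Y_1$, $X_1$. Hence the functor of Section \ref{construction} is the functor $F_{n,V}$ of \cite{J}.
\end{prop}

\begin{proof}
Conjugation by the half twist reverses the order of the elementary braids. This settles $T_i^J$ and $Y_1^J$.

Let $R$ act on $V\ot M$, and let $a,b$ label two copies of $R$. We use in turn $(\Delta\ot\id)R=R_{13}R_{23}$, and then Lemma \ref{K}(b) with $(\id\ot\Delta)R=R_{13}R_{12}$:
\[
X_1^J=\sum S(r^+)\gamma^{-1}K\,\dl(r^-)\,R=\sum S(r_b^+)\,S(r_a^+)\gamma^{-1}r_a^-\;\dl(r_b^-)\,KR .
\]
By \eqref{gamma}, $\sum S(r_a^+)\gamma^{-1}r_a^-=S(u)\gamma^{-1}=1$. Since $(S\ot\id)R=R^{-1}$, we obtain
\[
X_1^J=R^{-1}KR=\sigma_{V,M}^{-1}\,K\,\sigma_{V,M}.
\]

Now put $N=V^{\ot(n-1)}$, and let $\delta$ be the half twist on $N$. Then $\beta=\sigma_{N,M\ot V}(\delta\ot\sigma_{V,M})$ and $\sigma_{N,M\ot V}=T_1\cdots T_{n-1}(\sigma_{N,M}\ot\id_V)$. As $X_1T_1\cdots T_{n-1}=\pi$,
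\[
X_1\,\sigma_{N,M\ot V}=\pi\,(\sigma_{N,M}\ot\id_V)=\sigma_{N,M\ot V}\,(\id_N\ot K).
\]
The second equality is Lemma \ref{K}(b), applied to the leg $r^-$ of the braiding. Therefore $X_1\beta=\sigma_{N,M\ot V}(\delta\ot K\sigma_{V,M})=\beta X_1^J$.
\end{proof}

\end{document}
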